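\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Sc}{\mathcal{S}}

\title{A cube-root bound for sunflowers over large alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alon, Shpilka and Umans (\cite{asu}) showed that the Erd\H{o}s--Rado sunflower conjecture is equivalent to the following statement: a sunflower-free set of words of length $n$ over an alphabet of size $D$ has at most $C^n$ elements, where $C$ does not depend on $D$. For three petals, Naslund and Sawin (\cite{ns}) proved this with $O(D^{2/3})$ in place of $C$. Recently Buci\'c, He and Lee (\cite{bhl}) improved the base to $O(D^{1/2})$.

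We lower the base to $3.94\,D^{1/3}$. For $k$ petals we obtain $4D^{1-2/k}$. The same argument shows that a family of $w$-element subsets of an $N$-element set with no $3$-sunflower has at most $(27eN/w)^{w/3}$ members. This is stronger than the general bound $O(\log w)^w$ whenever $N=o(w\log^3w)$.

We also show that the slice rank method cannot give a smaller exponent: every tensor which is non-zero on the diagonal and otherwise supported on $k$-sunflowers has slice rank at least $D^{\lfloor(1-2/k)n\rfloor}$. The conjecture itself remains open.
\end{abstract}

\section{Introduction}

Consider words of length $n$ over the alphabet $[D]=\{1,\ldots,D\}$. We say that $k\ge3$ distinct words form a \emph{$k$-sunflower} if in every position their letters are either all equal or pairwise different. Let $s_k(D,n)$ be the largest size of a subset of $[D]^n$ with no $k$-sunflower. How does $s_k(D,n)^{1/n}$ depend on $D$?

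Conjecturally, it is bounded by a function of $k$ alone. Alon, Shpilka and Umans (\cite[Theorem 2.6]{asu}) proved that this is a reformulation of the sunflower conjecture of Erd\H{o}s and Rado (\cite{er}). The latter is about sets: $k$ distinct sets form a $k$-sunflower if all their pairwise intersections coincide, and a family of $w$-element sets without a $k$-sunflower should have at most $C_k^w$ members.

For arbitrary families the best known bound is $(Ck\log w)^w$, where $w\ge2$ and $C$ is an absolute constant. It comes from the work of Alweiss, Lovett, Wu and Zhang (\cite{alwz}), refined by Rao (\cite{rao}) and by Bell, Chueluecha and Warnke (\cite{bcw}). For words it gives $s_k(D,n)\le(Ck\log n)^n$. If $D$ is fixed and $n$ grows, this is weaker than the trivial bound $D^n$.

In that regime progress has come from the polynomial method of Croot, Lev and Pach (\cite{clp}) and of Ellenberg and Gijswijt (\cite{eg}). Using Tao's formulation of this method in terms of slice rank (\cite{tao}), Naslund and Sawin proved the following.

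\begin{theorem}[\cite{ns}]
\label{ns_theorem}
For all $D\ge3$ and $n\ge1$ we have $s_3(D,n)\le\left(\frac{27}{4}(D-1)^2\right)^{n/3}$.
\end{theorem}

The exponent $2/3$ was improved in 2026 by Buci\'c, He and Lee (\cite{bhl}). They proved the Erd\H{o}s--Szemer\'edi conjecture (\cite{es}), which says that for every $k$ a family of subsets of $[n]$ without a $k$-sunflower is exponentially smaller than $2^n$. As they note in their concluding remarks, their argument also gives
$$s_3(D,n)\le O\big(\sqrt D\big)^n.$$
To our knowledge, this is the best previous dependence on $D$. Further bounds for families of subsets of $[n]$ appear in the recent preprint \cite{friends}, and Karingula and Lovett (\cite{kl}) proved limitations of the slice rank method for that version of the problem.

\subsection{Our results}

Throughout the paper $k\ge3$ and $\theta=1-2/k$. Our main result replaces the exponent $1/2$ by $1/3$.

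\begin{theorem}
\label{main_theorem}
For all $D\ge3$ and $n\ge1$ we have
$$s_3(D,n)\le\left(\frac{243}{4}\,D\right)^{n/3}<\left(3.94\,D^{1/3}\right)^n.$$
More generally, $s_k(D,n)\le(4D^{\theta})^n$ for all $D\ge k\ge3$ and $n\ge1$.
\end{theorem}

The first bound is already smaller than that of Theorem \ref{ns_theorem} for every $D\ge11$. It falls short of the conjecture, which corresponds to the exponent $0$. We also do not improve the bound $(Ck\log w)^w$ for families on an unrestricted ground set.

Here is the idea for three petals. Take a member $R$ of the family and split the elements outside $R$ randomly into three classes. We look for three members, the $j$-th of which uses only $R$ and the $j$-th class. Such members can meet only inside $R$. An element of $R$ causes a problem only when it is covered exactly twice, and this is detected by a \emph{linear} function. Hence sunflowers of this form are detected by a polynomial of degree $|R|$, and each of its monomials has degree at most $|R|/3$ in one of the three members. The set $R$ supplies a trivial point at which the polynomial is non-zero, but it need not belong to the sunflower that we find.

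The ingredients have the following origins. For $k=3$ our polynomial is the one that Naslund and Sawin use for subsets of $[n]$, with the ground set replaced by $R$. Splitting its degree between the variables is the idea of \cite{clp,eg,tao}. Random colorings of the ground set, and counting which passes from a member and a random set to their union, are used in \cite{alwz}.

The argument applies to arbitrary families, in the following form.

\begin{definition}
A family of sets $\Sc$ is \emph{$k$-hitting} for a set $R$ if the following holds. Whenever $S_1,\ldots,S_k\subset R$ and every element belongs to $S_j$ for at most $k-2$ indices $j$, at least one of $S_1,\ldots,S_k$ is in $\Sc$.
\end{definition}

Thus a $3$-hitting family contains at least one of any three pairwise disjoint subsets of $R$.

\begin{theorem}
\label{hitting_theorem}
Let $\F$ be a family of $w$-element subsets of a finite set $U$ with no $k$-sunflower. Assume that $\Sc\subset2^U$ is $k$-hitting for every member of $\F$. Then
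$$|\F|\le k^{w+1}\sum_{S\in\Sc}k^{-|S|}.$$
\end{theorem}

Theorem \ref{main_theorem} is obtained by putting small sets into $\Sc$. Measuring smallness with weights gives the next bound.

\begin{proposition}
\label{weighted_proposition}
Let $\F$ be a family of $w$-element subsets of a finite set $U$ with no $k$-sunflower. Let $p:U\to(0,1]$ and $M\ge1$ satisfy
$$\sum_{u\in U}p(u)\le w\qquad\mbox{and}\qquad\prod_{u\in A}p(u)\ge\frac1M\quad\mbox{for all }A\in\F.$$
Then $|\F|\le(ke^{1/k})^wM^{\theta}$.
\end{proposition}

\begin{corollary}
\label{ground_corollary}
A family of $w$-element subsets of an $N$-element set with no $3$-sunflower has at most $(27eN/w)^{w/3}$ members.
\end{corollary}

For $N=o(w\log^3w)$ this is $o(\log w)^w$. For example, on a ground set of size $O(w\log w)$ the base $O(\log w)$ of \cite{alwz,rao,bcw} is replaced by $O(\log^{1/3}w)$.

Proposition \ref{weighted_proposition} also gives an inequality in which the size of the alphabet does not appear. Below $H$ is Shannon entropy.

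\begin{corollary}
\label{entropy_corollary}
Let $X=(X_1,\ldots,X_n)$ be a random word over a finite alphabet whose support has no $k$-sunflower. Then
$$H(X)\le\theta\sum_{i=1}^nH(X_i)+n\log(ke^{1/k}).$$
\end{corollary}

Finally, we ask whether the slice rank method could give an exponent below $\theta$. Let $\mathbb K$ be a field. Call $T:([D]^n)^k\to\mathbb K$ a \emph{sunflower tensor} if $T(x,\ldots,x)\ne0$ for all $x$, and $T$ vanishes on every tuple which is neither constant nor a $k$-sunflower. On a set with no $k$-sunflower such a tensor is diagonal, so its slice rank is an upper bound on $s_k(D,n)$ (\cite{tao}). This is how Theorem \ref{ns_theorem} was proved. Our proof is not of this form, as our polynomial depends on $R$. Nevertheless, no choice of a sunflower tensor can improve the base in Theorem \ref{main_theorem} by more than a constant factor as $n\to\infty$.

\begin{theorem}
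\label{slice_theorem}
Over any field, every sunflower tensor on $([D]^n)^k$ has slice rank at least $D^{\lfloor\theta n\rfloor}$.
\end{theorem}

Here the tensor is not assumed to be symmetric or to be a product over positions.

\subsection{Organization of the paper}

Section 2 contains notation and three elementary lemmas. In Section 3 we prove Theorem \ref{hitting_theorem} and deduce Theorem \ref{main_theorem} from it. Section 4 is devoted to Proposition \ref{weighted_proposition} and its two corollaries, and Section 5 to Theorem \ref{slice_theorem}.

\section{Preliminaries}

\hspace{\parindent}\textbf{Sets and words.} Logarithms are to base $2$, and the symbol $\subset$ allows equality. A family is \emph{$w$-uniform} if all its members have size $w$; we always assume $w\ge1$. We identify a word $x\in[D]^n$ with the $n$-element set
$$\{(i,x_i):i\in[n]\}\subset[n]\times[D].$$
Under this identification the two definitions of a sunflower agree.

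If $\F$ is a $w$-uniform family on $U$, then $\F^m$ denotes the $mw$-uniform family on $U\times[m]$ with members
$$(A_1\times\{1\})\cup\ldots\cup(A_m\times\{m\}),\qquad A_1,\ldots,A_m\in\F.$$
For words this operation is concatenation.

\medskip
\textbf{Isolated points.} Let $X$ be a finite set and let $v$ be a map from $X$ to a vector space. We call $x\in X$ \emph{isolated in $X$} (with respect to $v$) if $v(x)$ is not in the linear span of $\{v(y):y\in X,\ y\ne x\}$. The span of the empty set is $\{0\}$.

\medskip
\textbf{Slice rank.} The slice rank of $T:X^k\to\mathbb K$ is the least value of $r_1+\ldots+r_k$ for which one can write
\begin{equation}
\label{slices}
T(x^1,\ldots,x^k)=\sum_{j=1}^k\sum_{l=1}^{r_j}f_{j,l}(x^j)\,g_{j,l}(x^1,\ldots,x^{j-1},x^{j+1},\ldots,x^k)
\end{equation}
with $\mathbb K$-valued functions $f_{j,l}$ and $g_{j,l}$.

\medskip
\textbf{Elementary facts.} The following lemmas are proved in the Appendix.

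\begin{lemma}
\label{multiplicity_lemma}
Let $A_1,\ldots,A_k$ be sets of the same size, and assume that every element belongs to $A_j$ for $0$, $1$ or $k$ indices $j$. Then either $A_1=\ldots=A_k$, or these sets are distinct and form a $k$-sunflower.
\end{lemma}

\begin{lemma}
\label{power_lemma}
If a uniform family $\F$ has no $k$-sunflower, then neither does $\F^m$.
\end{lemma}

\begin{lemma}
\label{isolated_lemma}
The number of isolated points of $X$ is at most the dimension of the span of $v(X)$. If $x\in X$ is not isolated, then there is a scalar function $\varphi$ on $X$ with
$$\varphi(x)=1,\qquad\sum_{y\in X}\varphi(y)v(y)=0.$$
\end{lemma}

\section{From Random Colorings to Sunflowers}

Let $\F$, $U$ and $\Sc$ be as in Theorem \ref{hitting_theorem}. To each $A\in\F$ we assign a vector $v(A)\in\mathbb Q^{\Sc}$. Its coordinate indexed by $S\in\Sc$ is $1$ if $S\subset A$, and $0$ otherwise. In this section isolation always refers to this map.

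Given a coloring $c:U\to[k]$, a member $R\in\F$ and a color $j\in[k]$, define
$$\F_j(R)=\{A\in\F:c(u)=j\mbox{ for all }u\in A\setminus R\}.$$
Note that $R\in\F_j(R)$. We first show that every member is isolated for some color. Then we show that for a random coloring few members are.

\begin{lemma}
\label{polynomial_lemma}
For every coloring $c$ and every $R\in\F$ there is $j\in[k]$ such that $R$ is isolated in $\F_j(R)$.
\end{lemma}

\begin{proof}
Suppose not. By Lemma \ref{isolated_lemma}, for each $j\in[k]$ there is a function $\varphi_j:\F_j(R)\to\mathbb Q$ such that $\varphi_j(R)=1$ and
\begin{equation}
\label{vanishing}
\sum_{A\in\F_j(R):\ S\subset A}\varphi_j(A)=0\qquad\mbox{for all }S\in\Sc.
\end{equation}
Consider the following polynomial in variables $z_{j,u}$, where $j\in[k]$ and $u\in R$:
$$P=\prod_{u\in R}\ \prod_{t=2}^{k-1}(z_{1,u}+\ldots+z_{k,u}-t).$$
Let $P(A_1,\ldots,A_k)$ be its value at the point where $z_{j,u}=1$ if $u\in A_j$ and $z_{j,u}=0$ otherwise. We compute in two ways the sum
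$$\sigma=\sum_{A_1\in\F_1(R)}\cdots\sum_{A_k\in\F_k(R)}\varphi_1(A_1)\cdots\varphi_k(A_k)\,P(A_1,\ldots,A_k).$$

First, expand $P$ into monomials. Fix a monomial, and let $S_j$ be the set of those $u\in R$ for which $z_{j,u}$ occurs in it. For each $u$ the total degree of the monomial in $z_{1,u},\ldots,z_{k,u}$ is at most $k-2$. Hence $u\in S_j$ for at most $k-2$ indices $j$. Since $\Sc$ is $k$-hitting for $R$, some $S_j$ belongs to $\Sc$. The monomial takes the value $1$ if $S_j\subset A_j$ for all $j$, and $0$ otherwise. So its contribution to $\sigma$ is its coefficient multiplied by
$$\prod_{j=1}^k\Bigg(\sum_{A\in\F_j(R):\ S_j\subset A}\varphi_j(A)\Bigg).$$
One of these factors is zero by \eqref{vanishing}. Therefore $\sigma=0$.

Second, take any $A_1\in\F_1(R),\ldots,A_k\in\F_k(R)$ with $P(A_1,\ldots,A_k)\ne0$. By the definition of $P$, every $u\in R$ belongs to $A_j$ for $0$, $1$ or $k$ indices $j$. An element $u\notin R$ can belong to $A_j$ only for $j=c(u)$. Thus Lemma \ref{multiplicity_lemma} applies. As $\F$ has no $k$-sunflower, we get $A_1=\ldots=A_k$. This common set has no elements outside $R$, and it has the same size as $R$, so it equals $R$. Hence the only term of $\sigma$ which can be non-zero is the one with $A_1=\ldots=A_k=R$, and
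$$\sigma=P(R,\ldots,R)=\big((k-2)!\big)^w\ne0.$$
This is a contradiction.
\end{proof}

\begin{lemma}
\label{coloring_lemma}
Color the elements of $U$ independently and uniformly with $k$ colors. Then for every $j\in[k]$ we have
$$\sum_{R\in\F}\Pr[R\mbox{ is isolated in }\F_j(R)]\le k^w\sum_{S\in\Sc}k^{-|S|}.$$
\end{lemma}

\begin{proof}
Put $Z=c^{-1}(j)$ and $\F[Z]=\{A\in\F:A\subset Z\}$. Let $E_R$ be the event that $R$ is isolated in $\F_j(R)$. The family $\F_j(R)$ depends only on the colors outside $R$. So $E_R$ is independent of the event $R\subset Z$, which has probability $k^{-w}$. Moreover, if $R\subset Z$, then $\F_j(R)=\F[Z]$. It follows that
$$k^{-w}\Pr[E_R]=\Pr[R\subset Z\mbox{ and }R\mbox{ is isolated in }\F[Z]].$$
Summing over $R\in\F$, we see that $k^{-w}\sum_R\Pr[E_R]$ is the expected number of isolated points of $\F[Z]$.

If $A\in\F[Z]$, then all non-zero coordinates of $v(A)$ are indexed by subsets of $Z$. By Lemma \ref{isolated_lemma}, the number of isolated points of $\F[Z]$ is therefore at most $|\{S\in\Sc:S\subset Z\}|$. The expectation of this quantity is $\sum_{S\in\Sc}k^{-|S|}$.
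\end{proof}

\begin{proof}[Proof of Theorem \ref{hitting_theorem}]
Take a random coloring as in Lemma \ref{coloring_lemma}. By Lemma \ref{polynomial_lemma}, for every $R\in\F$ we have
$$1\le\sum_{j=1}^k\Pr[R\mbox{ is isolated in }\F_j(R)].$$
Sum this over $R\in\F$ and apply Lemma \ref{coloring_lemma} to each of the $k$ colors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_theorem}]
Let $\F\subset[D]^n$ have no $k$-sunflower, and view it as an $n$-uniform family on $[n]\times[D]$. Let $\Sc$ consist of all sets of size at most $\theta n$ which have at most one element in each position. If $S_1,\ldots,S_k$ are subsets of a word and cover each element at most $k-2$ times, then their sizes sum to at most $(k-2)n$. So one of them has size at most $\theta n$. Hence $\Sc$ is $k$-hitting for every word. By Theorem \ref{hitting_theorem}, and because $D\ge k$,
$$|\F|\le k^{n+1}\sum_{s\le\theta n}\binom ns\left(\frac Dk\right)^s\le k\left(k^{2/k}D^{\theta}\right)^n\sum_{s\le\theta n}\binom ns.$$

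If $k\ge4$, then $k^{2/k}\le2$ and the last sum is at most $2^n$. This gives $|\F|\le k(4D^\theta)^n$. If $k=3$, then
$$\sum_{s\le n/3}\binom ns\le2^{n/3}\sum_{s=0}^n\binom ns2^{-s}=\left(\frac{27}{4}\right)^{n/3},$$
and so $|\F|\le3(243D/4)^{n/3}$.

In both cases we have proved a bound $s_k(D,n)\le kb^n$ for all $n$, with the required base $b$. By Lemma \ref{power_lemma},
$$s_k(D,n)^m\le s_k(D,mn)\le kb^{mn}.$$
Taking $m$-th roots and letting $m\to\infty$, we obtain $s_k(D,n)\le b^n$.
\end{proof}

\section{Weights, Small Ground Sets and Entropy}

\begin{proof}[Proof of Proposition \ref{weighted_proposition}]
For $S\subset U$ write $p(S)=\prod_{u\in S}p(u)$, and define
$$\Sc=\{S\subset U:p(S)\ge M^{-\theta}\}.$$
Let $R\in\F$, and let $S_1,\ldots,S_k\subset R$ cover each element at most $k-2$ times. Since all weights are at most $1$,
$$p(S_1)\cdots p(S_k)\ge p(R)^{k-2}\ge M^{-(k-2)}.$$
So $p(S_j)\ge M^{-\theta}$ for some $j$, and $\Sc$ is $k$-hitting for $R$. Further,
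$$\sum_{S\in\Sc}k^{-|S|}\le M^\theta\sum_{S\subset U}p(S)k^{-|S|}=M^\theta\prod_{u\in U}\left(1+\frac{p(u)}k\right)\le M^\theta e^{w/k}.$$
Theorem \ref{hitting_theorem} now gives $|\F|\le k(ke^{1/k})^wM^\theta$.

To remove the first factor, apply this inequality to $\F^m$, giving the element $(u,i)$ the weight $p(u)$. By Lemma \ref{power_lemma} all the assumptions hold, with $mw$ and $M^m$ in place of $w$ and $M$. Hence $|\F|\le k^{1/m}(ke^{1/k})^wM^\theta$ for every $m$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ground_corollary}]
We may assume $w\le N$. Apply Proposition \ref{weighted_proposition} with $k=3$, with $p(u)=w/N$ for all $u$, and with $M=(N/w)^w$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{entropy_corollary}]
Let $\F$ be the support of $X$, and put $h=\sum_iH(X_i)$. As the ground set take all pairs $(i,a)$ with $\Pr[X_i=a]>0$, and let $p(i,a)=\Pr[X_i=a]$. These weights sum to $n$. For $x\in\F$ write $p(x)=\prod_ip(i,x_i)$ and $\mu(x)=\Pr[X=x]$. The expectation of $-\log p(X)$ is $h$, and that of $-\log\mu(X)$ is $H(X)$.

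Fix $\varepsilon>0$. Let $\mathcal G_m$ be the set of all $(x^1,\ldots,x^m)\in\F^m$ such that
$$\prod_{t=1}^mp(x^t)\ge2^{-m(h+\varepsilon)},\qquad\prod_{t=1}^m\mu(x^t)\le2^{-m(H(X)-\varepsilon)}.$$
By the law of large numbers, for large $m$ a sequence of $m$ independent copies of $X$ lies in $\mathcal G_m$ with probability at least $1/2$. The second condition then implies $|\mathcal G_m|\ge2^{m(H(X)-\varepsilon)-1}$.

By Lemma \ref{power_lemma} the family $\mathcal G_m$ has no $k$-sunflower. Use the weights $p$ on each of the $m$ copies of the ground set. Proposition \ref{weighted_proposition}, with $w=mn$ and $M=2^{m(h+\varepsilon)}$, gives
$$m(H(X)-\varepsilon)-1\le mn\log(ke^{1/k})+\theta m(h+\varepsilon).$$
Divide by $m$, let $m\to\infty$, and then let $\varepsilon\to0$.
\end{proof}

\section{The Limit of the Slice Rank Method}

We now prove Theorem \ref{slice_theorem}. The point is that through every word there pass $k$ large subcubes from which no sunflower can be picked, one word from each.

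For $j\in[k]$ let $J_j$ be the set of all $i\in[n]$ such that $2i-1$ or $2i$ is congruent to $j$ modulo $k$. Every position belongs to $J_j$ for exactly two indices $j$, and $|J_j|\le\lceil2n/k\rceil$. For $x\in[D]^n$ define
$$Q_j(x)=\{y\in[D]^n:y_i=x_i\mbox{ for all }i\in J_j\}.$$
For a fixed $j$ these subcubes partition $[D]^n$. Each of them has size at least
$$L=D^{n-\lceil2n/k\rceil}=D^{\lfloor\theta n\rfloor}.$$

Suppose that a sunflower tensor $T$ has a decomposition \eqref{slices} with $r_1+\ldots+r_k<L$. Define $v_j:[D]^n\to\mathbb K^{r_j}$ by
$$v_j(y)=(f_{j,1}(y),\ldots,f_{j,r_j}(y)).$$
Call a word $x$ \emph{$j$-bad} if it is isolated in $Q_j(x)$ with respect to $v_j$. By Lemma \ref{isolated_lemma}, each subcube of the $j$-th partition contains at most $r_j$ such words. So the fraction of $j$-bad words is at most $r_j/L$. These fractions sum to less than $1$, and hence some word $x$ is not $j$-bad for any $j$.

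By Lemma \ref{isolated_lemma} there are functions $\varphi_j:Q_j(x)\to\mathbb K$ such that $\varphi_j(x)=1$ and $\sum_{y\in Q_j(x)}\varphi_j(y)f_{j,l}(y)=0$ for all $l\in[r_j]$. Substituting \eqref{slices}, we obtain
\begin{equation}
\label{slice_sum}
\sum_{y^1\in Q_1(x)}\cdots\sum_{y^k\in Q_k(x)}\varphi_1(y^1)\cdots\varphi_k(y^k)\,T(y^1,\ldots,y^k)=0.
\end{equation}

Consider a non-zero term of this sum. As $T$ is a sunflower tensor, in each position $i$ the letters $y^1_i,\ldots,y^k_i$ are all equal or pairwise different. Two of them equal $x_i$, because $i\in J_j$ for two indices $j$. So all of them equal $x_i$, and $y^1=\ldots=y^k=x$. Thus the left-hand side of \eqref{slice_sum} is $T(x,\ldots,x)$, which is non-zero. This contradiction proves the theorem.

\appendix

\section{Proof of Lemma \ref{multiplicity_lemma}}

An element which lies in two of the sets lies in all of them. So $A_i\cap A_j=K$ for all $i\ne j$, where $K=A_1\cap\ldots\cap A_k$. If the sets are distinct, they form a $k$-sunflower. Otherwise $A_i=A_j$ for some $i\ne j$, and then $K=A_i$. Each of the sets contains $K$ and has the same size as $K$, so all of them equal $K$.

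\section{Proof of Lemma \ref{power_lemma}}

Suppose that $B_1,\ldots,B_k\in\F^m$ form a $k$-sunflower. Then every element belongs to $0$, $1$ or $k$ of these sets. For each $i\in[m]$ their intersections with $U\times\{i\}$ are copies of members of $\F$ with the same property. By Lemma \ref{multiplicity_lemma}, and since $\F$ has no $k$-sunflower, these intersections coincide. This holds for all $i$, so $B_1=\ldots=B_k$, whereas the sets of a sunflower are distinct.

\section{Proof of Lemma \ref{isolated_lemma}}

The vectors assigned to isolated points are linearly independent, because a non-trivial dependence would express one of them through the others. This gives the first statement. If $x$ is not isolated, write $v(x)=\sum_{y\ne x}a_yv(y)$, and set $\varphi(x)=1$ and $\varphi(y)=-a_y$ for $y\ne x$.

\end{document}
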